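# Robust Plans and the Complexity of Steering a Learner

Claude

*Autonomous unpublished manuscript*

**Abstract.** A follower who runs a standard no-regret algorithm responds to the leader's accumulated history, and the leader can shape that history to earn more than her Stackelberg payoff. Deng, Schneider and Sivan expressed her best long-run payoff as the value of a control problem. They asked whether this problem can be solved, even inefficiently, and conjectured that its optimal solutions are short. We first show that the exact problem is undecidable and that the conjecture is false. We then construct robust plans that approximate the value in every generic game, and in every game where a fully mixed strategy makes the follower indifferent. The construction gives a polynomial-space approximation algorithm. Finally, we show that distinguishing value at least $1-\varepsilon$ from value at most $\varepsilon$ in these games is PSPACE-complete. Both negative results have counterparts against multiplicative weights.

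## 1 Introduction

Imagine a leader who plays a fixed two-player game for many rounds against a follower who learns. She could commit to one mixed strategy and wait for him to discover the best response. This earns her the Stackelberg payoff, which is computable in polynomial time [CS06].

Often she can do better. Popular learning rules, including multiplicative weights and fictitious play, are *mean-based* [BMSW18]: they rarely play an action whose cumulative payoff is far behind. The leader can therefore build up a history that favors one response, change her behavior, and profit until the follower's statistics catch up. How much can she earn this way? How often must she change her behavior? Can she compute what to do?

Deng, Schneider and Sivan [DSS19] reduced the first question to a control problem, in which the leader moves a point through the follower's best-response regions. They left open how to solve this problem, even in finite time. The difficulty is that good trajectories run along the boundaries of the regions, and can circle their intersections arbitrarily often at arbitrarily small scales.

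Boundaries also cause trouble for a single commitment that is observed through samples. For that problem, Muthukumar and Sahai [MS19] shrink the optimal commitment by a factor $1-\delta$, in suitable coordinates. This costs $O(\delta)$ and opens an interior margin in which the sampling error fits. In this paper we apply their idea to entire trajectories.

### 1.1 Related work

Braverman et al. [BMSW18] introduced mean-based learners and showed how a seller can exploit them. The control problem for general games is from [DSS19]. That paper shows that its value is the best long-run payoff that can be guaranteed against all mean-based learners, using a small perturbation to break ties. It also conjectures that the value is attained by a path with linearly many steps, which either starts at the origin or ends at a multiple of its starting point. Guruganesh et al. [GKS+24] solved the control problem for linear contracts. Arunachaleswaran, Collina and Schneider [ACS24] used such trajectories to study follow-the-regularized-leader algorithms.

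The closest computational results concern finite horizons. Assos, Dagan and Daskalakis [ADD24] gave algorithms for zero-sum games and, unless P = NP, ruled out an FPTAS against fictitious play. Assos, Dagan and Rajaraman [ADR25] proved NP-hardness of approximation within $\Omega(T)$ against multiplicative weights. In these reductions the horizon $T$ is part of the instance, so they do not determine the complexity of the long-run value of a fixed game. We know of no earlier algorithm that approximates this value with a guarantee in generic games.

Our reductions borrow several tools. Systems with piecewise-constant derivatives can simulate machines [AMP95]. Blondel et al. [BBKT01] combined affine tape encodings with Hooper's theorem [Hoo66] to prove that stability questions are undecidable. Deriving PSPACE-hardness of approximation from interactive proofs goes back to work of Condon et al. [CFLS97]. We also use the unique-neighbor argument for expander codes [SS96], applied to their linear relaxation [FMS+07].

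### 1.2 Our contributions

We first answer the exact question of [DSS19]: no algorithm decides whether the value equals $1$. Their conjecture fails even when any finite number of steps is allowed.

Next, we show that the value can be approximated in a class of *steerable* games, which includes all generic games. The shrinking idea of [MS19] enters twice. It first creates room to cut a trajectory into loops, almost all of which can then be discarded. It then moves the remaining trajectory into the interior of the best-response regions, where rounding and learning errors are harmless.

Finally, we show that approximation in this class is PSPACE-complete, with the largest possible constant gap. All our hard instances are steerable and have no weakly dominated follower action.

## 2 Problem statement

### 2.1 Preliminaries

The leader has $m$ actions and the follower has $n\ge2$. Her payoff matrix $A\in[0,1]^{m\times n}$ is rational, and his matrix $B$ is integral, after clearing denominators. Their columns are $a_j$ and $b_j$. Our **standing assumption** is that each follower action is the unique best response to some mixed strategy.

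We write $|\cdot|$ for the $\ell_1$ norm and $\|\cdot\|$ for the $\ell_\infty$ norm. A *count vector* $\Delta\in\mathbb R^m_+$ records how much of each action the leader plays. Let $\beta=\max_{i,j,k}|B_{ij}-B_{ik}|$, and define the follower's normalized payoff gaps by
$$(G\Delta)_{jk}=\langle\Delta,b_j-b_k\rangle/\beta .$$
Then $\|G\Delta\|\le|\Delta|$, and the state space $V=G\mathbb R^m$ has dimension at most $n-1$. The best-response regions are the cones
$$\mathcal R_j=\{z\in V: z_{jk}\ge0\text{ for all }k\}.$$
For a set $J$ of pairs $(j,k)$, let $\pi_J$ denote restriction to those coordinates.

**Definition 1.** A game is **steerable** if at least one of the following holds.

1. It has an *equalizer*: a strictly positive $\Delta$ with $G\Delta=0$.
2. It is *generic*: for every $J$, any $\dim\pi_JV$ columns of $\pi_JG$ are linearly independent.

The rows of $\pi_JG$ are spanned by those indexed by a spanning forest of $J$, and the corresponding vectors $b_j-b_k$ vary independently with $B$. So the second condition fails only on a finite union of algebraic hypersurfaces.

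### 2.2 Plans against a mean-based follower

The game is repeated $T$ times, and the follower observes the leader's actions. He is **mean-based** if, for some $\gamma_T\to0$, he puts probability at most $\gamma_T$ on any action whose cumulative payoff trails another's by more than $\gamma_TT$.

Multiplicative weights uses probabilities proportional to $\exp(\eta_T\cdot\text{cumulative payoff})$. We assume $\eta_T\to0$ and $\eta_TT\to\infty$. It is then mean-based with $\gamma_T=(\eta_TT)^{-1/2}$.

**Definition 2** ([DSS19]). A **phase** from a state $z$ is a count vector $\Delta$ with a label $j$ such that $z$ and $z+G\Delta$ both lie in $\mathcal R_j$. It has length $|\Delta|$ and reward $\langle\Delta,a_j\rangle$. A **path** is a finite sequence of consecutive phases, and a **plan** is a path of positive length that starts at $0$. The leader's optimal payoff is
$$U^*=\sup_{\text{plans}}\frac{\text{total reward}}{\text{total length}} .$$

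A **spiral** is a path of positive length from a reachable state $z\in G\mathbb R^m_+$ to $\lambda z$, where $\lambda\ge1$. Moving to $z$ and repeating scaled copies of the spiral gives plans, so its average reward is at most $U^*$. The conjecture of [DSS19] is that a plan or spiral with $O(n)$ phases attains $U^*$.

## 3 Main Results

### 3.1 Undecidability of the optimal payoff

Two examples show the role of boundaries.

**Example 1.** Let $b_1=(3,0)$, $b_2=(2,2)$, $b_3=(0,3)$ and $a_1=(\frac12,\frac12)$, $a_2=(0,1)$, $a_3=(0,0)$. The Stackelberg payoff is $2/3$. Playing $(2,1)$ with label $1$ and then $(0,3)$ with label $2$ earns $3/4$ on average. The first phase lies on a boundary. If the follower answers it with action $2$, the entire advantage is lost.

**Example 2.** In matching pennies, let $A$ be the identity and $B_{ij}=1-A_{ij}$. Along any plan, the follower earns the final cumulative payoff of his best action, so $U^*=1/2$. Now enlarge both regions by any positive tolerance. By alternating short phases, the leader earns $1$. Relaxing the boundaries therefore does not give upper bounds that converge to $U^*$.

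With more actions, the boundaries can encode computation.

**Theorem 1.** *It is undecidable whether $U^*=1$, even for games that have an equalizer and leader payoffs in $\{0,1\}$. In some such game, no plan or spiral attains $U^*$.*

The proof is in Appendix A.1.

### 3.2 Robust plans achieving close-to-optimal performance

We now give the leader credit only when the follower's response is unambiguous. Consider a sequence of $N$ pure actions, starting from state $0$. Action $i$, played at state $z$, is credited with $A_{ij}$ if some $j$ satisfies $z_{jk}\ge2$ for all $k\ne j$. Otherwise it is credited with zero. Let $W(N)$ be the largest average credit of such a sequence, and put
$$\kappa=12m(n\beta)^{2n+2}.$$

**Theorem 2.** *There is an absolute constant $C$ such that, for every steerable game, every $\varepsilon\in(0,1)$ and every $N\ge(\kappa/\varepsilon)^{Cn}$,*
$$U^*-\varepsilon\le W(N)\le U^* .$$
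*Moreover:*

1. *If $\lfloor T/N\rfloor>\gamma_TT$, repeating each action of an optimal sequence $\lfloor T/N\rfloor$ times earns expected average payoff at least $U^*-\varepsilon-n\gamma_T-N/T$ against every mean-based follower with parameter $\gamma_T$.*
2. *For $N=\lceil(\kappa/\varepsilon)^{Cn}\rceil$, an optimal sequence can be found in time $(\kappa/\varepsilon)^{O(n^2)}$ times a polynomial in the input length. The number $W(N)$ can be computed in space polynomial in the input length and $\log(1/\varepsilon)$.*

The proof is in Appendix A.2.

**Remark 1.** For fixed $n$, the running time is polynomial in $m$, $1/\varepsilon$, the magnitude $\beta$ and the input length. Against multiplicative weights with $\eta_T=T^{-1/2}$, taking $N$ of order $T^{1/4}$ earns $U^*-O(\kappa T^{-1/(4Cn)})$.

### 3.3 Hardness of approximating the optimal payoff

The algorithm above takes exponential time when $n$ grows. Our last theorem shows that its polynomial-space bound is the right one.

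**Theorem 3.** *For every fixed $\varepsilon\in(0,1/2)$, distinguishing steerable games with $U^*\ge1-\varepsilon$ from those with $U^*\le\varepsilon$ is PSPACE-complete.*

**Remark 2.** The best plan with a given sequence of labels solves a linear program. So, unless NP = PSPACE, plans with polynomially many phases do not guarantee any constant fraction of $U^*$.

The negative results do not depend on an unusual choice of learner. Let $V_T$ be the leader's optimal expected average payoff against multiplicative weights.

**Corollary 1.** *It is undecidable whether $V_T\to1$. For every fixed $\varepsilon\in(0,1/4)$, it is PSPACE-hard to distinguish $\liminf V_T\ge1-\varepsilon$ from $\limsup V_T\le\frac12+\varepsilon$.*

The proofs are in Appendices A.3 and A.4.

## 4 Proof sketches

For Theorem 2, consider a stretch of a plan near an intersection of boundaries. We divide it into blocks whose lengths are at least proportional to their distances from the intersection. Each block sees fewer independent boundaries and can be simplified by induction. Groups of many blocks can be joined to the intersection by relatively short detours, and so become loops. Loops can be rescaled and reordered, so Carathéodory's theorem leaves only $n+1$ of them.

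The detours must not disturb the rest of the plan, which may depend on exact ties. We therefore shrink the stretch by $1-\delta$ and build the detours from the actions this frees. A second shrinking step gives the remaining phases a strict margin.

For the negative results, we build games in which the leader is paid only while the state satisfies prescribed linear conditions. She can always leave the intended computation and pay for it in time, so the reductions must tolerate such departures. Theorem 1 uses machines that halt from *every* configuration, which forces her to pay at a constant rate.

In Theorem 3, a clock enumerates the coins of an interactive proof, and the leader supplies the answers. Early answers are stored in coordinates that move slowly, so they cannot follow later coins. An expander code prevents her from storing fractional answers.

## 5 Conclusions and Discussion

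Optimal long-run play against a mean-based follower cannot be determined exactly, and need not be described by a finite plan or a spiral. Giving up a small fraction of the payoff makes it computable in steerable games, where the approximation problem is PSPACE-complete.

Our algorithm does not cover games that are neither generic nor equipped with an equalizer, and we do not know whether $U^*$ can be approximated in all of them. Our hard instances have equalizers, and we do not claim that they are generic. It is also open whether, for fixed $n$, the running time can be made polynomial in $\log\beta$.

## A Proofs

We parametrize paths by length, which we also call time. The regions are convex and cover $V$. Hence any count vector can be played from any state as a *straight move* with at most $n$ phases and nonnegative reward.

We use Hoffman's bound [Hof52] in the following form. For each finite homogeneous system of linear equations and inequalities, there is a constant $C$ such that a vector violating each condition by at most $\delta$ is within distance $C\delta$ of an exact solution.

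### A.1 Proof of Theorem 1

#### A.1.1 Games built from linear tests

A *test system* consists of the following rational data.

- A finite set $\mathcal F$ of linear functionals of a vector $x$, including the zero functional. Put $F=\max_{f\in\mathcal F}f$ and $Q=\{x:F(x)=0\}$.
- A set $E$ of at least two *tests*. Test $e$ has finitely many velocities for $x$, and a functional $h_e$ that is a sum of at most $q$ members of $\mathcal F$. Put $P_e=Q\cap\{h_e=0\}$.
- A positive *speed* for each coordinate of $x$ and of an auxiliary vector $w\in\mathbb R^E$.

In the associated game, each leader action is a velocity for $(x,w)$. For each velocity $v$ of test $e$, she has a *working action* $(v,0)$, which pays $1$ against follower action $e$ and $0$ otherwise. For each coordinate, she has two *adjusting actions*, which move only that coordinate, up or down at its speed. They always pay $0$.

Each follower action is a linear functional of $(x,w)$, and his payoff is its value on the leader's velocity. Test $e$ is the functional $h_e(x)+w_e$. He also has the *guards*
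$$(q+1)f(x)+\tfrac34(\pm w_e\pm w_{e'}),\qquad f\in\mathcal F,\ e\ne e'.$$
We keep only the vertices of the convex hull of all these functionals, which leaves their maximum unchanged.

A plan determines a trajectory $(x,w)$ from the origin. Let $\nu(w)$ be the sum of the two largest absolute values of coordinates of $w$. This is a norm, and $\nu(w)\le|w|$.

**Lemma 1.** *The game is constructible in polynomial time, contains every test, satisfies the standing assumption, and has an equalizer. Furthermore:*

*(a) If $x\in P_e$, then $e$ is a best response at $(x,0)$.*

*(b) If $e$ is a best response at $(x,w)$, then $F(x)\le\nu(w)/4$, and $|f(x)|\le\nu(w)/4$ for each summand $f$ of $h_e$.*

*(c) If, in addition, a test $e'\ne e$ is a best response at $(x',w')$, then $\nu(w)\le4\nu(w-w')$.*

*Proof.* Vertices can be identified by linear programming, and each is the unique maximizer at some point. The adjusting actions generate every point, which gives the standing assumption. They can also cancel the sum of all velocities, which gives an equalizer. Test $e$ is a vertex because it is the unique maximizer when $x=0$ and $w$ is the $e$th unit vector.

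In (a), test $e$ has value zero and no functional is positive. For (b), comparison with the guards gives
$$(q+1)F(x)-h_e(x)\le w_e-\tfrac34\nu(w)\le\tfrac14\nu(w).\tag{1}$$
The left side is at least $F(x)\ge0$. It is also at least $-f(x)$ for each summand $f$. For (c), add the nonnegative middle terms of (1) for the two tests:
$$0\le w_e+w'_{e'}-\tfrac34\nu(w)-\tfrac34\nu(w')\le-\tfrac12\nu(w)+\tfrac74\nu(w-w').\qquad\square$$

#### A.1.2 Encoding a machine

A Turing machine is *immortal* if it runs forever from some configuration, with arbitrary state and arbitrary two-way infinite tape. Immortality is undecidable [Hoo66]. By compactness, a machine that is not immortal has a bound $K$ such that no configuration runs for $K$ steps.

Let the alphabet be $\{0,\dots,k-1\}$ and put $\phi_a(t)=(2a+t)/(2k)$. The intervals $\phi_a([0,1])$ are disjoint. Decode $t\in[0,1]$ to an infinite word as follows. If $t=\phi_a(t')$ with $t'\in[0,1]$, its word is $a$ followed by the word of $t'$. Otherwise its word is $000\cdots$. Every infinite word arises. A point of $[0,1]^2$ thus describes a tape, with the second word starting at the scanned cell.

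A *rule* consists of a machine state, a scanned symbol $b$ for which a transition exists, and a left neighbor $a$. If the transition writes $b'$, the rule maps the input $(\phi_a(l),\phi_b(r))$, for $l,r\in[0,1]$, to
$$\big(\phi_{b'}(\phi_a(l)),\,r\big)\quad\text{or}\quad\big(l,\,\phi_a(\phi_{b'}(r))\big),$$
according as the head moves right or left. After decoding, this is one machine step.

We use two registers $X_0,X_1\in\mathbb R^2$, with subscripts read modulo $2$. A *gate* $g$ is a rule together with an index $p\in\mathbb Z_4$. Let $\Pi_g$ be the polytope of register pairs in which $X_p$ is an input of the rule and $X_{p+1}$ is its output. Draw an edge $g\to g'$ if $g'$ has index $p+1$ and its machine state is the next state of $g$. A machine with no edges is not immortal, so assume that there are edges. There are then at least four, and distinct edges share at most one gate.

Let $x=(c,X_0,X_1)$, where $c$ has one coordinate per gate, and write $\mathbf 1_g$ for a unit vector. Define
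$$Q_g=\{s(\mathbf 1_g,X):s\ge0,\ X\in\Pi_g\},\qquad Q=\sum_gQ_g .$$
Choose $\mathcal F$ to describe this cone and to include every $-c_g$.

The tests are the edges. For $e=(g,g')$, put $h_e=-\sum_{g''\ne g,g'}c_{g''}$, so that $P_e=Q_g+Q_{g'}$. Its four velocities move $c$ by $\mathbf 1_{g'}-\mathbf 1_g$, fix $X_{p+1}$, and move $X_p$ by a vector in $\{-1,1\}^2$. All speeds are $1$. For $e\ne e'$, the intersection $P_e\cap P_{e'}$ is either some $Q_g$ or $\{0\}$.

#### A.1.3 Immortality is equivalent to $U^*=1$

Suppose that the machine is immortal. An infinite run gives points $(\mathbf 1_g,X)$ along a walk in the gate graph. Reach the first point with adjusting actions. Each later point is reached by one unit of a mixture of the edge's working actions, which overwrites the old input with the next output. By Lemma 1(a), this phase earns $1$. Hence $U^*=1$.

Now suppose that no configuration runs for $K$ steps. Fix a plan, and call length minus reward its *loss* $\Lambda$. We show that its reward is $O(\Lambda)$, with constants depending only on the machine. This implies $U^*<1$.

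Ignoring phases labelled by guards, group the phases into maximal *stretches* with the same test. Let these tests be $e_1,\dots,e_R$. Stretch $r$ starts at $x_r$ and earns $t_r$. Let $\lambda_r$ be the loss between the starts of stretches $r$ and $r+1$, and let $\lambda_0$ be the loss before the first stretch.

*A single stretch earns $O(\Lambda)$.* Only adjusting actions change $w$ or $\sum_gc_g$, so both are $O(\Lambda)$. At either end of a stretch, Lemma 1(b) gives $c_g\ge-\Lambda$ for every $g$, and hence $c=O(\Lambda)$. During the stretch, the coordinate of $c$ at the tail of its edge falls by $t_r+O(\Lambda)$. Thus $t_r=O(\Lambda)$.

*Stretches start near gates.* Between the end of stretch $r$ and the start of stretch $r+1$, the state moves by $O(\lambda_r)$. By Lemma 1(b,c) and Hoffman's bound, $x_{r+1}$ is within $O(\lambda_r)$ of $P_{e_r}\cap P_{e_{r+1}}$. Choose a nearby point $\tilde x_{r+1}$ of this set, and a gate $g_{r+1}$ with $\tilde x_{r+1}\in Q_{g_{r+1}}$. Take $\tilde x_1=0$ and any $g_1$. For $r<R$, putting $\delta_r=\lambda_{r-1}+\lambda_r$, we get
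$$\tilde x_{r+1}-\tilde x_r=(\text{displacement of $t_r$ units of working actions of }e_r)+O(\delta_r).\tag{2}$$

Call stretch $r<R$ *forward* if $e_r=(g_r,g_{r+1})$. Otherwise write $e_r=(g,g')$. If $g_r\ne g$, then coordinate $c_g$ of the left side of (2) is nonnegative. If $g_{r+1}\ne g'$, then coordinate $c_{g'}$ is nonpositive. In either case $t_r=O(\delta_r)$, and so $\tilde x_{r+1}-\tilde x_r=O(\delta_r)$. These stretches earn $O(\Lambda)$ in total.

*Forward stretches earn $O(\Lambda)$.* Take $K$ successive forward stretches. Consider the homogeneous linear system stating that each starts in the cone of its tail gate, ends in the cone of its head gate, moves only by its own working actions, and ends where the next one starts.

In an exact solution, all $K$ durations equal the common value $s=\sum_gc_g$. If $s>0$, then dividing by $s$ and decoding gives $K$ consecutive machine steps. So all durations are zero.

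Our points satisfy the system up to $O(\sum_r\delta_r)$, where the sum runs from the first to the last of these stretches. There are finitely many such systems, so Hoffman's bound shows that the $K$ stretches earn $O(\sum_r\delta_r)$. Split the forward stretches into disjoint groups of $K$ and sum. At most $K$ stretches remain, counting stretch $R$, and each earns $O(\Lambda)$. This proves undecidability.

#### A.1.4 Plans and spirals do not suffice

Suppose that every game above with $U^*=1$ had a plan or spiral of average reward $1$. For a fixed label sequence, the existence of one is decidable, by Tarski's decision procedure for the reals. We could then search in parallel for such a label sequence and for a bound $K$ on the machine's running time. Each $K$ can be checked on finitely many tape segments. Exactly one search would succeed, deciding immortality. This contradiction completes the proof. $\square$

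### A.2 Proof of Theorem 2

#### A.2.1 Room for corrections

**Lemma 2.** *In a steerable game, the following hold for every set $J$ of pairs.*

*(a) If $J'\subseteq J$ and $\dim\pi_{J'}V=\dim\pi_JV$, then $\|\pi_Jz\|\le\kappa\|\pi_{J'}z\|$ for all $z\in V$.*

*(b) For each $j$, some $v^j\in V$ has $\|v^j\|\le1$ and $v^j_{jk}\ge1/\kappa$ for all $k\ne j$.*

*(c) Let $\Delta\ge0$ satisfy $\|\pi_JG\Delta\|\le|\Delta|/\kappa$. Then there is $\Delta'\ge0$ with $G\Delta'=G\Delta$ and $|\Delta'|\le2|\Delta|$ such that every $y\in\pi_JV$ with $\|y\|\le|\Delta|/\kappa$ equals $\pi_JGc$ for some $0\le c\le\Delta'$.*

*Proof.* Put $D=(n\beta)^{n+1}$, so that $\kappa=12mD^2$. A nonsingular square submatrix of the integer matrix $\beta G$ has order less than $n$. By Cramer's rule, the entries of its inverse are at most $(n\beta)^{n-1}$ in absolute value. Therefore
$$|c|\le D\|\pi_JGc\|\quad\text{whenever $c$ is supported on independent columns of $\pi_JG$.}\tag{3}$$

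(a) Write $\pi_Jz=\pi_JGc$ with $c$ supported on independent columns. These columns stay independent after restriction to $J'$. Apply (3) to $J'$ and use $\|Gc\|\le|c|$.

(b) The polyhedron $\{c\ge0:(Gc)_{jk}\ge1\text{ for all }k\ne j\}$ is nonempty by the standing assumption. At a vertex $c$, applying (3) to the tight rows gives $|c|\le D$. Take $v^j=Gc/|c|$.

(c) We may assume $|\Delta|=1$. Suppose first that there is an equalizer. For each $i$, some extreme ray of $\{c\ge0:Gc=0\}$ contains a vector with $c_i=1$. The other columns in its support are independent, so $|c|\le1+D$ by (3). Normalizing and averaging these vectors gives an equalizer $\Delta^\circ$ with $|\Delta^\circ|=1$ and all entries at least $1/(2mD)$.

Set $\Delta'=\Delta+\Delta^\circ$. By (3), $y=\pi_JGc_0$ for a signed vector $c_0$ with $|c_0|\le D/\kappa$. Then $c=c_0+\Delta^\circ/2$ works.

Suppose instead that the game is generic, and set $\Delta'=\Delta$. Let $I=\{i:\Delta_i\ge1/(4mD)\}$. The restriction $\Delta_I$ satisfies $|\Delta_I|\ge3/4$ and $\|\pi_JG\Delta_I\|\le1/(2D)$. By (3), the columns in $I$ are dependent. By genericity, they therefore span $\pi_JV$.

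Solve $\pi_JGc_0=y-\pi_JG\Delta/2$ on independent columns in $I$. Then $|c_0|\le3D/(2\kappa)=1/(8mD)$, so $c=c_0+\Delta/2$ works. $\square$

#### A.2.2 Reducing the number of phases

For a path of length $h$ starting at $z$, call the pairs in $J=\{(j,k):|z_{jk}|\le2h\}$ *active*. The *rank* of the path is $\dim\pi_JV$.

**Lemma 3.** *Let $0<\delta\le1/(2n)$ and $L=\lceil6\kappa^2/\delta^2\rceil$. A path of length $h$ and rank at most $r\le n-1$ can be replaced by a path with the same endpoints, at most $(8nL)^r$ phases, length at most $(1+\delta)^rh$, and reward smaller by at most $2r\delta h$.*

*Proof.* Every path we construct has length at most $2h$, so inactive coordinates keep their initial signs. We use induction on $r$. At rank zero there is one best response throughout, and all phases can be merged. Now let the rank be $r\ge1$, and write $z(t)$ for the state at time $t$.

*Blocks.* Divide the path into blocks. A block starting at $t$ ends at the later of the end of the current phase and the time $t+\|\pi_Jz(t)\|/(3\kappa)$, but no later than $h$. There are finitely many blocks.

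A block either lies within one phase or has length $h'\le\|\pi_Jz(t)\|/(3\kappa)$. In the second case, its active set is contained in $J$, because other coordinates exceed $2h-t\ge2h'$ in absolute value. Its rank is less than $r$, since otherwise Lemma 2(a) would give $\|\pi_Jz(t)\|\le2\kappa h'$. Replace every such block using the induction hypothesis.

*Cuts.* Let $y_k$ be the value of $\pi_Jz$ at the start of block $k$. Summing over all blocks except the last gives $\sum_k\|y_k\|\le3\kappa h$. Among these indices, choose a residue class modulo $L$ with
$$Y:=\sum_{k\text{ in the class}}\|y_k\|\le\frac{3\kappa h}{L}\le\frac{\delta^2h}{2\kappa}.$$
Cut the path at the starts of these blocks.

If there are fewer than two cuts, there are at most $2L$ blocks and we are done. Otherwise, keep the parts before the first cut and after the last, each of which has at most $L+1$ blocks. The middle consists of *pieces* of $L$ blocks. Let $\Delta$ be its total count vector. If $|\Delta|\le\delta h$, replace the middle by a straight move, and again we are done.

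*Shrinking.* We now have $\|\pi_JG\Delta\|\le Y\le\delta|\Delta|/(2\kappa)$. Take $\Delta'$ from Lemma 2(c). By scaling, each cut has count vectors $c_k^+$ and $c_k^-$ with
$$\pi_JGc_k^\pm=\pm y_k,\qquad0\le c_k^\pm\le\frac{\kappa\|y_k\|}{|\Delta|}\Delta'.$$
The sum of all these vectors is at most $\delta\Delta'$.

For the piece between successive cuts $k$ and $k'$, form a *loop*: play $c_k^+$, then the piece, then $c_{k'}^-$. A loop that starts with $\pi_Jz=0$ also ends with $\pi_Jz=0$. Replace the middle by the following moves:

1. Play $c_k^-$ for the first cut $k$.
2. Play all the loops, each scaled by $1-\delta$.
3. Play the unused part of $(1-\delta)\Delta+\delta\Delta'$ as a straight move.

The last vector is nonnegative. The displacement is still $G\Delta$, and the length is at most $(1+\delta)|\Delta|$.

Along a scaled piece, the active coordinates are a common positive multiple of their former values, and the inactive coordinates have their former signs. So its labels remain valid. Counting only the rewards of the pieces, we lose at most $\delta|\Delta|\le2\delta h$.

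*Discarding loops.* Associate with each loop its displacement, its length and the reward of its piece. These vectors lie in a space of dimension at most $n+1$. By Carathéodory's theorem for cones, their total in step 2 is a nonnegative combination of at most $n+1$ of them. Play only those loops, with the corresponding scales. The three totals are unchanged, and the same sign argument keeps the labels valid.

At most $(n+3)(L+1)$ blocks and $2n+4$ straight moves remain. The number of phases is at most
$$(n+3)(L+1)(8nL)^{r-1}+n(2n+4)\le(8nL)^r.\qquad\square$$

#### A.2.3 Moving into the interior

The next lemma adapts the $\delta$-deviation commitment of [MS19] so that both endpoints of a phase are preserved.

**Lemma 4.** *Let $0<\delta<1/(6\kappa)$. A phase $(\Delta,j)$ of length $h$ can be replaced by three straight moves with the same overall endpoints and total length at most $(1+\delta)h$. They contain a segment with count vector $(1-6\kappa\delta)\Delta$ on which $z_{jk}\ge\delta h/\kappa^2$ for every $k\ne j$.*

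*Proof.* Let the phase start at $z$. The functions $g_k(\theta)=(z+\theta G\Delta)_{jk}$ are affine and nonnegative on $[0,1]$. Let $J$ consist of the pairs $(j,k)$, with $k\ne j$, for which $\max_\theta g_k\le h/\kappa$. Lemma 2(b,c) gives $\Delta'$ and $0\le c\le\Delta'$ with $\pi_JGc=(h/\kappa)\pi_Jv^j$.

Play $\delta c$, then $(1-\delta)\Delta$, then $\delta(\Delta'-c)$. During the second move the gaps are $g_k(\theta)+\delta(Gc)_{jk}$. For pairs in $J$, this is at least $\delta h/\kappa^2$. For the other pairs, it is at least $\min(\theta,1-\theta)h/\kappa-2\delta h$. That quantity is at least $\delta h$ when $3\kappa\delta\le\theta\le1-3\kappa\delta$. $\square$

#### A.2.4 Completing the proof

A credited action keeps the state in its region for the whole step. Hence $W(N)\le U^*$.

For the other inequality, put $\varepsilon'=\varepsilon/10$, and take a plan of length $1$ and reward at least $U^*-\varepsilon'$. Lemma 3, with $\delta=\varepsilon'/(2n)$, gives a plan with at most $K=(\kappa/\varepsilon)^{O(n)}$ phases, length at most $1+\varepsilon'$, and reward at least $U^*-2\varepsilon'$.

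Apply Lemma 4, with $\delta=\varepsilon'/(6\kappa)$, to each phase of length at least $\varepsilon'/K$. The total length becomes at most $1+3\varepsilon'$. We obtain at most $K$ segments with total reward at least $U^*-4\varepsilon'$, on each of which the label leads by at least
$$\xi=\varepsilon'^2/(6K\kappa^3).$$
Pad the length to $1+3\varepsilon'$, and then rescale it to $N\ge2(m+2)/\xi$. This lower bound on $N$ is $(\kappa/\varepsilon)^{O(n)}$. The segments now have margin at least $m+2$ and reward at least $(U^*-7\varepsilon')N$.

Round the cumulative count vector down in each coordinate, ordering simultaneous increments arbitrarily. This gives at most $N$ pure actions, which we pad to $N$. Each unpadded action starts within distance $m$ of the corresponding continuous state. So every action taken during one of the segments is credited. Rounding loses at most $m$ reward per segment, and therefore
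$$W(N)\ge U^*-7\varepsilon'-mK/N\ge U^*-\varepsilon.$$

For part 1, while a credited action is being repeated, its label leads by at least $\lfloor T/N\rfloor>\gamma_TT$. The follower plays it with probability at least $1-n\gamma_T$. Fewer than $N$ rounds are left over.

For part 2, a state is determined by the integers $\beta z_{1k}$, so there are at most $(2\beta N+1)^{n-1}$ states. Dynamic programming gives the time bound. Alternatively, guess the actions one at a time, storing only the step number, the state and the accumulated credit. This takes polynomial space. Savitch's theorem and binary search then compute $W(N)$. $\square$

### A.3 Proof of Theorem 3

Membership in PSPACE follows from Theorem 2. For hardness, fix a large integer constant $L$. We construct games with $U^*\ge1-3/L$ in one case and $U^*=O(1/L)$ in the other. Constants in $O(\cdot)$ are absolute in this subsection, and its notation is independent of Appendix A.2.

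#### A.3.1 Encoding an interactive proof

Let $\Phi(r_1,a_1,\dots,r_N,a_N)$ be a Boolean circuit. A *strategy* chooses each answer bit $a_k$ as a function of the coins $r_1,\dots,r_k$. PSPACE has public-coin interactive proofs with perfect completeness [Sha92]. It is therefore PSPACE-hard to distinguish the following cases.

- **Yes:** some strategy makes $\Phi=1$ for all coins.
- **No:** every strategy succeeds on at most a $1/L$ fraction of the coins.

Let $b=\lceil\log_2(8N^2L^2)\rceil$ and $P=2^{bN}$. A *tick* is an integer $\tau\in\{0,\dots,P-1\}$. Its coin $r_k$ is binary digit number $bk$, counted from the most significant end. A *message* lists the digits of a tick, the answers, and the values of the gates of $\Phi$.

We need a binary linear code of length $M$, with at most $M/2$ parity checks of arity at most $d$, such that:

> Every nonempty set of at most $\alpha M$ positions meets some check in exactly one position.

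Here $d\ge3$ and $\alpha\in(0,1)$ are absolute constants. For large powers of two $M$, [CRVW02] constructs in polynomial time a bipartite graph with $M$ left vertices, at most $M/4$ right vertices and constant left degree $d_0$, in which every left set $Z$ with $|Z|\le\alpha M$ has at least $\frac34d_0|Z|$ neighbors. Such a set, if nonempty, has a neighbor joined to it by exactly one edge. Splitting the right vertices into vertices of degree at most $4d_0$ preserves this property and adds at most $M/4$ vertices. The right vertices are our checks.

Take $M\ge L$ of polynomial size and at least twice the message length. By Gaussian elimination, choose positions on which codewords take arbitrary values, and store the message there. Write the parity checks, the circuit gates and the condition $\Phi=1$ as clauses of arity at most $d$. Let $Y\subseteq[0,1]^M$ be the polytope on which the literals of each clause sum to at least $1$. Its Boolean points encode accepting messages, and every accepting message has such an encoding.

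**Lemma 5.** *Suppose that $y$ violates each inequality of $Y$ by at most $\rho_0\le d^{-M-2}$, and that all but $\alpha M$ of its coordinates are within $\rho_0$ of $\{0,1\}$. Then $\|y-y'\|\le d^M\rho_0$ for some Boolean point $y'\in Y$.*

*Proof.* Call a coordinate settled once it is known to be close to a bit. While some coordinates are unsettled, a check contains exactly one of them. Suppose that the other positions of this check are within $\rho'\ge\rho_0$ of bits. The clause excluding the wrong completion of those bits, together with the bounds $0\le y_i\le1$, puts the remaining coordinate within $d\rho'$ of a bit. At most $M$ repetitions settle everything. The rounded vector violates each clause inequality by less than $1$, and so satisfies it. $\square$

#### A.3.2 The test system

Choose a constant $D$ with $(1-\alpha)^D\le1/L$. A *probe* is a tuple $p\in[M]^D$, and there are $S=M^D\ge L$ probes. Set
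$$\Sigma=MLP,\qquad\rho=\frac{d^{-M-2}}{8P},\qquad\omega=\frac{\rho}{28\Sigma S},\qquad\zeta=\frac{\omega}{L^3}.$$

The vector $x$ consists of a clock $(c_\ell)_{\ell\in\mathbb Z_L}$, slack variables $(\mu_\ell)_{\ell\in\mathbb Z_L}$, data $y\in\mathbb R^M$, and a usage counter $u_p$ for each probe. Put $s=\sum_\ell c_\ell$. Let $\tau(y)$ be the linear functional that reads the tick from its binary digits.

The set $\mathcal F$ expresses the inequalities of $Y$ with their constant terms multiplied by $s$, together with
$$c_\ell\ge0,\qquad\mu_\ell\ge0,\qquad u_p-u_{p'}\le\omega s,$$
$$-P\mu_\ell\le Pc_{\ell+1}-\tau(y)\le s+P\mu_\ell .\tag{4}$$

A test is a triple $e=(\ell,p,\sigma)$ with $\sigma\in\{0,1\}^D$. We call $\ell$ its *edge*. The functional $h_e$ is the sum of:

- $-\mu_\ell$, and $-c_i$ for all $i\notin\{\ell,\ell+1\}$;
- for each $i\le D$, the term $-y_{p_i}$ if $\sigma_i=0$, or $y_{p_i}-s$ if $\sigma_i=1$.

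Its one velocity moves $c$ by $\mathbf 1_{\ell+1}-\mathbf 1_\ell$ and increases $u_p$ by $1$. The adjusting speeds are as follows.

| Coordinate | Speed |
|---|---|
| $c_\ell$, $u_p$, $w_e$ | $\zeta^2$ |
| $\mu_\ell$ | $2L$ |
| data bit holding $a_k$ | $NL2^{bk}$, which is at most $\Sigma$ |
| other data bits | $\Sigma$ |

The system has polynomial size, and all its numbers have polynomially many bits. Lemma 1 turns it into a steerable game.

#### A.3.3 The Yes case

At a one-time cost, set $c=\mathbf 1_0$, leaving $w=0$. Then traverse the clock repeatedly. On edge $\ell$, keep $\mu_\ell=0$ and the other slack variables equal to $1$.

Before $c_{\ell+1}$ moves from $\tau/P$ to $(\tau+1)/P$, load the codeword for tick $\tau$ and the winning strategy. Advance the clock by cycling through all probes in equal amounts of at most $\omega$, using the patterns $\sigma$ that agree with the data. By Lemma 1(a), each edge earns $1$.

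Answer $a_k$ changes at most $2^{bk}$ times per edge, so changing answers takes total time at most $1/L$ per edge. The other data bits take at most $1/L$, and so do the slack variables. Hence $U^*\ge1-3/L$.

#### A.3.4 The No case

Fix a plan of length $1$ and a small $\xi>0$. A time is *valid* if it belongs to the closed interval of a phase labelled by a test. Divide the plan into *windows*, where a window starting at $t$ has length
$$H=|s(t)|+\nu(w(t))/\zeta+\xi .$$
An incomplete final window has length at most $2\zeta+\xi$, and we ignore it.

Within a window, adjusting actions change $c$, $u$ and $w$ by at most $\zeta^2H$ in total. Thus $|s|\le2H$ and $\nu(w)\le2\zeta H$. By Lemma 1(b), at valid times all inequalities hold within $\zeta H$. The summands of the current $h_e$ are also within $\zeta H$ of zero.

**Probes are used evenly.** Let $I$ be a subinterval of the window. At its first and last valid times, any two counters differ by at most $3\omega H$. Between those times, the amounts of work on two probes therefore differ by at most $7\omega H$. Consequently,
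$$\text{each probe earns at most }|I|/S+7\omega H\text{ during }I.\tag{5}$$
In particular, a window containing at most one test label earns $O(H/L)$.

Windows containing two test labels and having $H\le10\xi$ each contain a phase boundary. For our fixed plan, their total length tends to zero with $\xi$.

Consider any remaining window. Lemma 1(c) gives $\nu(w)\le5\zeta^2H$ at its start, so $|s|\ge0.8H$ there. At a valid time we have $s\ge-L\zeta H$, so $s$ is positive. Rescale time and state so that $s=1$ at the start. Then $1\le H\le1.25$ and $|s-1|\le2\zeta^2$ throughout. It remains to show that this window earns $O(1/L)$.

**Earning requires Boolean data.** Cut the window into slices of equal length $h\in[\rho/(2\Sigma),\rho/\Sigma]$. The data move by at most $\rho$ in a slice. Call a slice *rich* if it earns more than $2h/L$. The other slices earn $O(1/L)$ altogether.

By (5), each probe earns at most $2h/S$ per slice. So a rich slice uses more than $S/L\ge(1-\alpha)^DM^D$ probes in its labels. These probes cover more than $(1-\alpha)M$ positions. At every valid time in the slice, Lemma 5 therefore applies with $\rho_0=2\rho$. The data are then within $1/(4P)$, in each coordinate, of a codeword for an accepting message.

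**Only $O(1)$ edges occur.** Suppose that edge $\ell$ occurs in a label, and consider $\sum_ic_i\operatorname{dist}(i,\ell)$, with distance measured on the cycle $\mathbb Z_L$. This quantity changes at rate at most $1$. It is at most $1+O(L^2\zeta)$ when the label has edge $\ell$. It is at least $\operatorname{dist}(\ell',\ell)-1-O(L^2\zeta)$ when the label has edge $\ell'$. So $\operatorname{dist}(\ell',\ell)=O(1)$, and it suffices to bound the reward from one edge $\ell$.

**The clock rarely moves backward.** List the rich slices in which edge $\ell$ occurs. Let $t_1\le\dots\le t_R$ be the first times at which it occurs in each. Let $\tau_i$ be the tick of the accepting message at time $t_i$. By (4),
$$-1\le Pc_{\ell+1}(t_i)-\tau_i\le2.\tag{6}$$

Let $m_j$ be the total amount of working actions with edge $j$ played during $[t_1,t_R]$, whether rewarded or not. For $j\notin\{\ell,\ell+1\}$, the coordinate $c_j$ is $O(\zeta)$ at both ends, so $m_{j-1}-m_j=O(\zeta)$. The $L-1$ amounts with $j\ne\ell$ thus agree within $O(L\zeta)$, and their sum is at most $H$. Hence $m_{\ell+1}=O(1/L)$. Including adjusting actions, all negative contributions to $c_{\ell+1}$ during $[t_1,t_R]$ total $O(1/L)$.

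Call $i$ a *record* if $\tau_i$ exceeds every earlier tick in the list. Group each record with the non-records that follow it. By (6), $c_{\ell+1}$ rises by at most $3/P$ between the first and last listed times of a group. Each unit of reward from edge $\ell$ contributes one unit to $c_{\ell+1}$, and the last slice of the group earns at most $h\le1/P$. The reward from edge $\ell$ in rich slices is therefore at most
$$\frac{4\cdot\#\{\text{records}\}}{P}+O(1/L).\tag{7}$$

**There are few records.** Changing $a_k$ between two records requires moving its coordinate by at least $1/2$. So $a_k$ changes at most $4NL2^{bk}$ times along the records.

For $k<N$, partition the ticks into intervals according to their first $b(k+1)-1$ digits. Call an interval *bad* if two records in it disagree on $a_k$. Record ticks are increasing, so different bad intervals contain different changes of $a_k$. The bad intervals for this $k$ thus cover at most a fraction $8NL2^{-b}$ of all ticks. Over all $k$, they cover at most a fraction $1/L$.

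For $k<N$, define an answer $a_k$ from the first $b(k+1)-1$ digits: use the common answer of the records in that interval, or $0$ if it is bad or has no record. Define $a_N$ from the entire tick in the same way.

Once the digits other than the coins are fixed, these functions form a strategy, because $a_k$ does not depend on $r_{k+1},\dots,r_N$. They therefore succeed on at most $P/L$ ticks. They do succeed at every record outside the bad intervals. So there are at most $2P/L$ records, and (7) is $O(1/L)$.

Undoing the rescaling, summing over windows and letting $\xi\to0$ gives $U^*=O(1/L)$. Taking $L$ large in terms of $\varepsilon$ completes the proof. $\square$

### A.4 Proof of Corollary 1

It suffices to show that every game built from a test system satisfies
$$U^*\le\liminf V_T\le\limsup V_T\le\frac{1+U^*}{2}.$$
The first inequality follows from Theorem 2.

The follower's distribution depends only on the leader's past actions, so a deterministic action sequence is optimal for her. Interpolate it by straight moves. Call a round *clean* if she plays a working action whose test remains a best response throughout the move. The sequence gives a plan that earns $1$ in each clean round, so there are at most $U^*T$ clean rounds.

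In any other round, she either plays an adjusting action and earns nothing, or plays a working action whose test $e$ has $z_{ej}<1$ at the start of the round for some $j\ne e$. In the latter case, multiplicative weights plays $e$ with probability at most
$$\frac1{1+\exp(-\beta\eta_T)}=\frac12+o(1).$$
This proves the last inequality. The corollary now follows from the reductions for Theorems 1 and 3. $\square$
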